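\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vF}{\vec{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Graphical self-shrinkers in $\R^4$]{An elementary proof of Zhou's Bernstein theorem for graphical self-shrinkers in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhou showed that if the graph of a smooth map from $\R^2$ to $\R^2$ is a self-shrinker, and the Jacobian of the map is everywhere greater than $-1$ or everywhere less than $1$, then the map is linear. We prove this by differentiating the self-shrinker equation once and integrating by parts once. The proof is self-contained. It uses no moving frames, no volume growth estimate and no maximum principle, and it also covers the non-strict inequalities.
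\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a smooth submanifold of Euclidean space, with position vector $\vF$ and mean curvature vector $\vec H$. Write $\vF^\top$ and $\vF^\bot$ for the tangential and normal parts of $\vF$. One calls $\Sigma$ a \emph{self-shrinker} when
\begin{equation}\label{eq:ss}
\vec H+\tfrac12\vF^\bot=0 .
\end{equation}
Such a submanifold contracts by dilations under the mean curvature flow, and Huisken's monotonicity formula \cite{Hui} makes self-shrinkers the models for type I singularities.

\subsection{Motivation}
An entire graphical self-shrinker of codimension one is a hyperplane. This is due to Ecker and Huisken \cite{EH} under a growth assumption, and to L.~Wang \cite{WL} in general. In higher codimension, Ding and Z.~Wang \cite{DW} proved flatness under several alternative conditions, one of which reads $|\det Df|\le1$ for a map $f:\R^2\to\R^2$. Zhou \cite{Zhou} found that a strict bound on one side is enough. His proof has four parts:
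\begin{enumerate}
\item structure equations for parallel forms, derived from the Codazzi equation and the normal connection, and evaluated in frames given by the singular value decomposition of $Df$;
\item the volume growth theorem for proper self-shrinkers \cite{CZ,DX};
\item a Liouville lemma, deduced from (2) by a logarithmic substitution and a cutoff estimate;
\item an analysis of the second fundamental form, which gives first minimality and then flatness.
\end{enumerate}

A pointwise method was later used by Li, Xu and Yuan \cite{LXY} for hypersurfaces and Lagrangian submanifolds, extending that of Chau, Chen and Yuan \cite{CCY}. It can be substituted for (2) and (3). It then takes the equation from (1) as input, and relies on a comparison argument and the strong maximum principle. The proof below needs only Taylor's formula and the divergence theorem.

\subsection{Statement of the main result}
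For a smooth map $f:\R^2\to\R^2$ put $J_f=\det Df$.

\begin{theorem}[Zhou \cite{Zhou}]\label{main}
Let $f:\R^2\to\R^2$ be a smooth map whose graph $\Sigma$ is a self-shrinker in $\R^4$. If $J_f>-1$ everywhere, or if $J_f<1$ everywhere, then $\Sigma$ is a plane through the origin.
\end{theorem}

As in \cite{Zhou}, we read the hypothesis as the positivity of the Hodge star $v$ of a parallel $2$-form. Two observations then shorten the work.

The first is local. Write $\Sigma$ as a graph over its tangent plane at a point. At that point the drift Laplacian annihilates the slopes of the graph, so it sees only the quadratic term of $v$ as a function of the slopes. This term is a negative multiple of a square. That replaces (1).

The second is global. The positive part of $2-v-\eps|\vF|^2$ already has compact support, so it can serve as its own cutoff. The integration by parts has no cross term, and the only error is $\eps$ times the area of one fixed compact set. The size of $\Sigma$ at infinity therefore never enters. That replaces (2) and (3). The outcome is $\vF^\bot=0$, which is Euler's relation for $f$, so (4) is not needed either.

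\begin{Rem}
The function $v$ is the cosine of the K\"ahler angle, and the inequality in Proposition \ref{pro:local} is known. Its parabolic form goes back to Chen and Li \cite{CL} and M.-T.~Wang \cite{WMT}. For self-shrinkers see \cite{Zhou}, and also \cite{AS,LL}, where rigidity is obtained under curvature assumptions. The graph equation \eqref{eq:graph} is standard \cite{DW,LXY}. Perturbing by $\eps|\vF|^2$ is the barrier idea of \cite{LXY}, an instance of Khas'minskii's criterion \cite{Kh}, which we use in an integral form. Euler's relation also ends the Lagrangian arguments of \cite{CCY,LXY}. What we contribute is the shorter treatment of the local and global steps.
\end{Rem}

\subsection{Plan of the paper}
Section 2 fixes notation and records one fact of linear algebra. The local step is carried out in \S3.1 and the global step in \S3.2.

\section{Parallel forms}

\subsection{Two parallel forms and their Hodge star}
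Fix a sign and let
\[
\eta=dx_1\wedge dx_2\pm dx_3\wedge dx_4 .
\]
On an oriented surface in $\R^4$, the Hodge star of $\eta$ is the smooth function
\begin{equation}\label{eq:v}
v=\frac{\eta(X_1,X_2)}{\sqrt{\det(\la X_i,X_j\ra)}},
\end{equation}
where $X_1,X_2$ is any positively oriented basis of the tangent plane. We orient the graph of $f$ by the basis $X_i=\partial_{x_i}(x,f(x))$. Then $\eta(X_1,X_2)=1\pm J_f$, so $v$ has the sign of $1\pm J_f$.

\begin{lem}\label{lem:alg}
Let $e_1,e_2\in\R^4$ be orthonormal, let $N$ be their orthogonal complement, and put $c=\eta(e_1,e_2)$. Then $|c|\le1$, and there is a rotation $R$ of $N$ through a right angle such that
\[
\eta(a,b)=c\,\la Ra,b\ra\qquad\text{for all }a,b\in N .
\]
\end{lem}

\begin{proof}
Choose an orthonormal basis $e_3,e_4$ of $N$. The matrix of $\eta$ is skew-symmetric and orthogonal in the standard basis, hence also in the basis $e_1,\dots,e_4$. Add the squared lengths of its first two rows, and then those of its last two rows. With $s=\sum_{i\le2<\alpha}\eta(e_i,e_\alpha)^2$ this gives
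\[
2c^2+s=2=2\eta(e_3,e_4)^2+s .
\]
So $|c|\le1$, and $\eta(e_3,e_4)=c$ after reversing $e_4$ if necessary. Take $Re_3=e_4$ and $Re_4=-e_3$.
\end{proof}

\subsection{Self-shrinkers and the drift Laplacian}
Let $\Sigma\subset\R^4$ be a self-shrinking surface, with gradient $\nabla$, Laplacian $\Delta$ and area measure $dA$. Following \cite{CM}, set
\[
\LL=\Delta-\tfrac12\la\vF,\nabla\,\cdot\,\ra,\qquad d\mu=e^{-|\vF|^2/4}\,dA .
\]
If $\psi$ is smooth and $\phi$ is $C^1$ with compact support, the divergence theorem for the field $\phi\, e^{-|\vF|^2/4}\nabla\psi$ gives
\begin{equation}\label{eq:parts}
\int_\Sigma\phi\,\LL\psi\,d\mu=-\int_\Sigma\la\nabla\phi,\nabla\psi\ra\,d\mu .
\end{equation}
Componentwise we have $\LL\vF=\vec H-\frac12\vF^\top$, and $|\nabla\vF|^2=2$. Hence \eqref{eq:ss} yields
\begin{equation}\label{eq:LF}
\LL\vF=-\tfrac12\vF,\qquad \LL|\vF|^2=4-|\vF|^2 .
\end{equation}

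\section{Graphical self-shrinkers in $\R^4$}

\subsection{A structure inequality}

\begin{pro}\label{pro:local}
On an oriented self-shrinking surface $\Sigma\subset\R^4$ with $v\ge0$,
\[
\LL v\le-\tfrac18\,v\,|\vF^\bot|^2 .
\]
\end{pro}

\begin{proof}
Fix $p\in\Sigma$ and a positively oriented orthonormal basis $e_1,e_2$ of $T_p\Sigma$. Let $N$, $R$ and $c=v(p)$ be as in Lemma \ref{lem:alg}; all of these stay fixed. The functions $y_i=\la\vF,e_i\ra$ are coordinates near $p$, and
\[
\vF=y_1e_1+y_2e_2+u(y),\qquad u(y)\in N .
\]
Subscripts on $u$, and on $q$ below, denote derivatives in $y$. The metric is $g_{ij}=\delta_{ij}+\la u_i,u_j\ra$. At $p$ we have $u=\vF^\bot$ and $Du=0$, so $g^{ij}=\delta^{ij}$ and $Dg^{ij}=0$ there.

The coefficient of $\partial_i$ in $\LL$ is $\LL y_i$, which equals $-\frac12y_i$ by \eqref{eq:LF}. Thus $\LL=g^{ij}\partial_i\partial_j-\frac12y_i\partial_i$, with summation over repeated indices, and the $N$-component of $\LL\vF=-\frac12\vF$ is
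\begin{equation}\label{eq:graph}
g^{ij}u_{ij}=\tfrac12(y_iu_i-u).
\end{equation}
Differentiating in $y_k$ at $p$ gives $g^{ij}u_{ijk}=\frac12y_iu_{ik}$, that is,
\begin{equation}\label{eq:slope}
\LL u_1=\LL u_2=0\qquad\text{at }p .
\end{equation}

Now take $X_i=e_i+u_i$ in \eqref{eq:v}, and put $q=u_2-Ru_1$. Since $\det(g_{ij})=1+|u_1|^2+|u_2|^2+O(|Du|^4)$, Lemma \ref{lem:alg} gives
\begin{align*}
v&=\frac{c+\eta(u_1,e_2)+\eta(e_1,u_2)+c\,\la Ru_1,u_2\ra}{\sqrt{\det(g_{ij})}}\\
&=c+\eta(u_1,e_2)+\eta(e_1,u_2)-\frac c2\,|q|^2+O(|Du|^3).
\end{align*}
Apply $\LL$ at $p$. The two linear terms contribute nothing, by \eqref{eq:slope}. Neither does the remainder, which is a smooth function of size $O(|y-y(p)|^3)$. As $q(p)=0$ and $c\ge0$, we obtain at $p$
\[
\LL v=-c\,\bigl(|q_1|^2+|q_2|^2\bigr)\le-\frac c2\,|Rq_1+q_2|^2 .
\]
Finally $Rq_1+q_2=u_{11}+u_{22}$, because $R^2=-I$. By \eqref{eq:graph} this equals $-\frac12\vF^\bot$ at $p$.
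\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Take the plus sign in $\eta$ if $J_f>-1$ everywhere, and the minus sign otherwise. Then $0<v\le1$ by \S2.1. Since $\Sigma$ is an entire graph, it meets each closed ball in a compact set. For $\eps>0$ put
\[
w=2-v-\eps|\vF|^2,\qquad w_+=\max(w,0).
\]
The function $w_+^2$ is $C^1$, has compact support, and is at most $4$. By Proposition \ref{pro:local} and \eqref{eq:LF},
\[
\tfrac18\,v\,|\vF^\bot|^2-\LL w\le\eps\,(4-|\vF|^2).
\]
The right side is at most $4\eps$, and it is negative outside the compact set $K=\Sigma\cap\{|\vF|\le2\}$. Multiply by $w_+^2$ and integrate, using \eqref{eq:parts}:
\begin{equation}\label{eq:int}
\int_\Sigma\Bigl(\tfrac18\,w_+^2\,v\,|\vF^\bot|^2+2w_+|\nabla w|^2\Bigr)d\mu\le16\,\eps\,\mu(K).
\end{equation}
Both terms of the integrand are nonnegative, and $K$ does not depend on $\eps$. As $\eps$ decreases to $0$, the function $w_+$ increases to $2-v\ge1$. Hence $v\,|\vF^\bot|^2\equiv0$, and so $\vF^\bot\equiv0$.

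The vector $(x,f(x))$ is therefore tangent to the graph at $(x,f(x))$, which means that $f(x)=Df(x)x$ for every $x$. Consequently $f(0)=0$, and $t\mapsto f(tx)/t$ has zero derivative for $t>0$. Letting $t\to0$ gives $f(x)=Df(0)x$.
\end{proof}

\begin{Rem}
The theorem remains true under the weaker hypothesis that $J_f\ge-1$ everywhere or $J_f\le1$ everywhere. Indeed, \eqref{eq:int} requires only $v\ge0$. Applying Fatou's lemma to its second term shows that $v$ is constant. If the constant is positive, the theorem applies. If it is zero, then $J_f\equiv-1$ or $J_f\equiv1$, and the theorem applies through its other alternative.
\end{Rem}

\end{document}
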